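\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\du}{\,\mathrm{d}u}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Diagonal conics with a rational point]{Diagonal conics with a rational point:\\ a short proof of the asymptotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Loughran--Rome--Sofos asymptotic for the number of diagonal plane conics with a rational point, with the same leading constant and error term. The proof lets the largest prime factor of a coefficient vary, which replaces the local solubility conditions by their averages.
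\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A conic over $\Q$ has a rational point as soon as it has a point over every completion. To count the soluble members of a family of conics, one therefore has to know how far the local conditions are from being independent. The basic example is
\[
N(B)=\#\left\{\bt\in(\Z\setminus\{0\})^3:
\begin{array}{l}
\gcd(t_0,t_1,t_2)=1,\ \max_i|t_i|\leq B,\\
t_0x_0^2+t_1x_1^2+t_2x_2^2=0\text{ has a $\Q$-point}
\end{array}\right\}.
\]
Serre \cite{Ser90} showed that $N(B)\ll B^3(\log B)^{-3/2}$, and matching lower bounds are due to Hooley \cite{Hoo93} and Guo \cite{Guo95}. The asymptotic was found by Loughran, Rome and Sofos \cite[Thm.~1.1]{LRS}. We give a new proof of their result.

\begin{theorem}[Loughran--Rome--Sofos]\label{thm:main}
For $B\geq2$,
\[
N(B)=\frac{2c_\infty\prod_pc_p}{\pi^{3/2}}\,\frac{B^3}{(\log B)^{3/2}}
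+O\left(\frac{B^3}{(\log B)^{5/2}}\right),
\]
where $c_\infty=6$,
\[
c_2=\frac{49/48}{(1-1/2)^{1/2}},\qquad
c_p=\left(1+\frac1p+\frac1{p^2}\right)\frac{p^2+p/2+1}{(p+1)^2(1-1/p)^{1/2}}\quad(p\neq2).
\]
\end{theorem}

The idea is as follows. Let $\ell_0$ be the largest prime factor of $t_0$. By Hilbert reciprocity the condition at $\ell_0$ follows from the others, so we delete it; this is the source of the factor $2$. If $\ell_0$ now varies while $t_0/\ell_0$, $t_1$ and $t_2$ stay fixed, the remaining conditions depend only on quadratic characters of $\ell_0$. These equidistribute, so every condition may be replaced by its average over unit multiples of $t_0$. Doing the same with $t_1$ leaves a function of the valuations of the $t_i$ alone. Its sum is found by comparison with the coefficients of $\zeta(s)^{1/2}$.

\begin{remark}[Previous methods]
Guo \cite{Guo95} obtained an asymptotic for square-free, pairwise coprime coefficients, and Friedlander--Iwaniec \cite{FI10} treated the conics $ax^2+by^2=z^2$. The proof in \cite[\S5]{LRS} reduces Theorem~\ref{thm:main} to a uniform version of Guo's result. It expands the indicator of solubility as a six-variable sum of Jacobi symbols, divides this sum according to the sizes of the variables, and finally sums over the square factors and common factors that were removed. This is the character sum method of Heath-Brown \cite{HB93} and Fouvry--Kl\"uners \cite{FK07}. It also underlies the generalisations by Koymans--Paterson--Santens--Shute \cite{KPSS} and Chan--Koymans--Rome \cite{CKR}, both of which contain the main term of Theorem~\ref{thm:main}, and the work of Da Silva \cite{DaS} and Sofos \cite{Sof26}.
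\end{remark}

\begin{remark}[Comparison with these proofs]
Here all the cancellation comes from one averaging statement, Proposition~\ref{prop:average}, which is applied twice. It concerns a single prime variable and allows arbitrary conditions on square classes at the bad primes. As a result we need no reduction to square-free or coprime coefficients, no analysis of linked variables, and no separate count at the prime $2$. We quote neither a bilinear estimate for Jacobi symbols nor a twisted or multivariable form of the Selberg--Delange method. The leading constant arises directly as an Euler product. The uniform version of Guo's result in \cite{LRS} is neither used nor reproved.
\end{remark}

\begin{remark}[Sources of the ideas]
The ingredients have precedents. Using the Siegel--Walfisz theorem for small conductors and a mean value estimate for large ones is common to \cite{HB93,FK07,FI10,LRS}. Mean value estimates for Jacobi symbols go back to Heilbronn \cite{Hei58}, and raising a sum over primes to a high power, as in Lemma~\ref{lem:primes}, is a classical device from the theory of the large sieve. Varying individual prime factors to equidistribute Legendre symbols is familiar from Cremona--Odoni \cite{CO89}, Kane \cite{Kan13} and Smith \cite{Smi17}. Frei--Sofos \cite{FS26} also split the detector of solubility into a regular and an oscillating part. What we add is the observation that, once one condition is deleted by reciprocity, two prime factors suffice to average all the others.
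\end{remark}

\subsection*{Structure of the paper}
The textbook results that we quote are listed in \S\ref{sec:recap}. The averaging statement is proved in \S\ref{sec:average}, which makes no reference to conics. We deduce Theorem~\ref{thm:main} in \S\ref{sec:conics}.

\section{Notation and standard results}\label{sec:recap}

Theorem~\ref{thm:main} is trivial for bounded $B$, so we take $B$ large and put
\[
L=\log B,\qquad z=\exp(\sqrt L).
\]
The number $A>0$ is arbitrary, and implied constants may depend on it. The letters $p$ and $\ell$ denote primes. We write $P(t)$ for the largest prime factor of $t\in\N$, with $P(1)=1$, and $\omega(t)$ for the number of distinct prime factors of $t$. Integrals $\int\cdots\du$ are over $\Z_p^\times$, with respect to the Haar measure of total mass $1$.

\subsection*{Hilbert symbols}
The following facts are in \cite[Ch.~III and Ch.~IV, \S3]{Ser73}. The conic $t_0x_0^2+t_1x_1^2=t_2x_2^2$ has a $\Q_v$-point exactly when $(t_0t_2,t_1t_2)_v=1$, and it has a $\Q$-point exactly when this holds at all places $v$. The symbol is symmetric and bimultiplicative, and $\prod_v(a,b)_v=1$ for $a,b\in\Q^\times$. For $u\in\Z_p^\times$ and $a\in\Q_p^\times$ one has
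\begin{equation}\label{eq:hilbert}
(u,a)_p=\Big(\frac up\Big)^{v_p(a)}\quad(p\neq2),\qquad\qquad (5,a)_2=(-1)^{v_2(a)}.
\end{equation}
For $u,u'\in\Z_2^\times$ one has $(u,u')_2=-1$ exactly when $u\equiv u'\equiv3\bmod 4$.

\subsection*{Analytic estimates}
The Siegel--Walfisz theorem \cite[Cor.~5.29]{IK04} states that for any $C>0$ and any primitive character $\chi$ of conductor $q>1$,
\begin{equation}\label{eq:SW}
\sum_{\ell\leq x}\chi(\ell)\ll_C q^{1/2}x(\log x)^{-C}\qquad(x\geq2).
\end{equation}
Integers without large prime factors are rare \cite[Thm.~III.5.1]{Ten15}:
\begin{equation}\label{eq:smooth}
\#\{t\leq x:P(t)\leq y\}\ll x\exp\left(-\frac{\log x}{2\log y}\right)\qquad(x\geq y\geq2).
\end{equation}
Finally, write $\zeta(s)^{1/2}=\sum_n d_{1/2}(n)n^{-s}$, so that $0\leq d_{1/2}(n)\leq1$. Selberg's formula \cite[Thm.~7.17]{MV07} gives
\begin{equation}\label{eq:selberg}
S(x):=\sum_{n\leq x}d_{1/2}(n)=\frac{x}{\sqrt{\pi\log x}}+O\left(\frac{x}{(\log x)^{3/2}}\right)\qquad(x\geq2).
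\end{equation}

\section{Varying the largest prime factor}\label{sec:average}

This section proves Proposition~\ref{prop:average}. We first check that the largest prime factor of a coefficient is usually large and occurs only once, and then bound the character sums over this prime.

\subsection{Two lemmas}

\begin{lemma}\label{lem:typical}
All but $O(B^3L^{-A})$ triples of positive integers $t,a,b\leq B$ satisfy
\begin{equation}\label{eq:typical}
P(t)>z\quad\text{and}\quad P(t)^2\nmid tab.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:smooth}, the first condition fails for $O(B^3e^{-\sqrt L/2})$ triples. For a given prime $\ell$, at most $3B^3/\ell^2$ triples have $\ell\mid t$ and $\ell^2\mid tab$. Summing over $\ell>z$ gives $O(B^3/z)$.
\end{proof}

Let $\X$ be the set of real primitive Dirichlet characters $\chi$ whose conductor $q_\chi$ satisfies $1<q_\chi\leq8B^2$. Recall that there are at most two such characters of each conductor, and that $q_\chi$ is an odd square-free number times $1$, $4$ or $8$.

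\begin{lemma}\label{lem:primes}
Let $z\leq y\leq x$ and $T_\chi=\sum_{y<\ell\leq x}\chi(\ell)$. Then
\[
\sum_{\chi\in\X}\frac{|T_\chi|}{q_\chi}\ll xL^{-A}.
\]
\end{lemma}

\begin{proof}
Divide $\X$ into $O(L)$ ranges $D/2<q_\chi\leq D$, where $D\leq16B^2$ is a power of $2$. Each range has at most $D$ characters, and it suffices to prove that in each range
\begin{equation}\label{eq:dyadic}
\sum_\chi|T_\chi|\ll DxL^{-A-1}.
\end{equation}
If $D\leq L^{4A+8}$, this follows from \eqref{eq:SW} with $C=6A+10$, since $\log y\geq\sqrt L$.

Suppose that $D>L^{4A+8}$, and let $k$ be the least positive even integer with $x^k\geq D^3$. Then $k\ll L$. Either $k=2$ or $x^{k/2}\leq x^{k-2}<D^3$, so
\begin{equation}\label{eq:saving}
D^{1/(2k)}\geq\min\{D^{1/4},z^{1/12}\}\gg L^{A+2}.
\end{equation}
By unique factorisation, $T_\chi^k=\sum_{n\leq x^k}r(n)\chi(n)$, where $0\leq r(n)\leq k!$ and $r(n)$ does not depend on $\chi$. Cauchy's inequality gives
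\[
\sum_\chi T_\chi^k=\sum_{n\leq x^k}r(n)\sum_\chi\chi(n)
\leq k!\,x^{k/2}\bigg(\sum_{\chi,\chi'}\ \sum_{n\leq x^k}\chi(n)\chi'(n)\bigg)^{1/2}.
\]
If $\chi\neq\chi'$ then $\chi\chi'$ is a non-principal character to a modulus at most $D^2$, so the inner sum is at most $D^2$ in absolute value. The expression in brackets is therefore at most $Dx^k+D^4\leq2Dx^k$. As $k$ is even and $T_\chi$ is real, H\"older's inequality yields
\[
\sum_\chi|T_\chi|\leq D^{1-1/k}\big(k!\,x^k\sqrt{2D}\,\big)^{1/k}\leq2kxD^{1-1/(2k)}.
\]
Now \eqref{eq:dyadic} follows from \eqref{eq:saving} and $k\ll L$.
\end{proof}

\subsection{Replacing local conditions by their averages}

\begin{proposition}\label{prop:average}
For each pair of positive integers $a,b\leq B$ and each prime $p$, let $\phi_p=\phi_{p,a,b}:\Z_p\setminus\{0\}\to[0,1]$ be a function with the following properties.
\begin{enumerate}
\item[(i)] $\phi_p(u^2t)=\phi_p(t)$ for all $u\in\Z_p^\times$.
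\item[(ii)] If $p\nmid2ab$, then $\phi_p(t)$ depends only on $v_p(t)$, and it equals $1$ when $v_p(t)=0$.
\end{enumerate}
Put $\bar\phi_p(t)=\int\phi_p(ut)\du$. Then, uniformly in the choice of the functions,
\[
\sum_{1\leq t,a,b\leq B}\ \prod_{p\neq P(t)}\phi_p(t)
=\sum_{1\leq t,a,b\leq B}\ \prod_{p\neq P(t)}\bar\phi_p(t)+O(B^3L^{-A}).
\]
\end{proposition}

\begin{proof}
Both products lie in $[0,1]$, so by Lemma~\ref{lem:typical} we may restrict to triples satisfying \eqref{eq:typical}. These are exactly the triples with $t=\ell m$ for a prime $\ell$ such that
\begin{equation}\label{eq:range}
y<\ell\leq x,\quad \ell\nmid ab,\qquad\text{where }\ y=\max\{z,P(m)\},\quad x=B/m.
\end{equation}
Fix $m$ with $y<x$, and let $T_\chi$ be as in Lemma~\ref{lem:primes}. Note that $T_\chi$ does not depend on $a$ or $b$.

For $p\nmid2ab\ell$, property (ii) gives $\phi_p(t)=\bar\phi_p(t)=\phi_p(m)$. It also gives $\phi_\ell(m)=1$. For $p\mid2ab$ we have $\bar\phi_p(t)=\bar\phi_p(m)$. Hence the two products differ by $w\Delta(\ell)$, where
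\[
w=\prod_{p\nmid2ab}\phi_p(m),\qquad
\Delta(\ell)=\prod_{p\mid2ab}\phi_p(\ell m)-\prod_{p\mid2ab}\bar\phi_p(m).
\]
The weight $w$ lies in $[0,1]$ and does not depend on $\ell$.

By (i), we may expand $u\mapsto\phi_p(um)$ in the characters of the finite group $\Z_p^\times/\Z_p^{\times2}$. The non-trivial ones are the Legendre symbol if $p$ is odd, and the three primitive characters of conductor $4$ or $8$ if $p=2$. The constant term is $\bar\phi_p(m)\in[0,1]$. A non-trivial character $\psi$ has coefficient $\int(\phi_p(um)-\frac12)\psi(u)\du$, of absolute value at most $\frac12$. Multiplying the expansions for $p\mid2ab$ gives
\[
\Delta(\ell)=\sum_{\chi\in\X,\ q_\chi\mid8ab}\gamma_\chi\chi(\ell),\qquad|\gamma_\chi|\leq2^{-\omega(q_\chi)},
\]
with $\gamma_\chi$ independent of $\ell$. The condition $\ell\nmid ab$ excludes $O(L)$ primes, so the sum of $w\Delta(\ell)$ over the range \eqref{eq:range} is
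\[
\ll\sum_{\chi\in\X,\ q_\chi\mid8ab}2^{-\omega(q_\chi)}\big(|T_\chi|+L\big).
\]

We now sum over $a$ and $b$. If $q_\chi\mid8ab$, then the odd part of $q_\chi$ can be written as $de$ with $d\mid a$ and $e\mid b$. This odd part is square-free and at least $q_\chi/8$, so each $\chi$ occurs for at most $8\cdot2^{\omega(q_\chi)}B^2/q_\chi$ pairs $(a,b)$. By Lemma~\ref{lem:primes} with $A+1$ in place of $A$, the total contribution of $m$ is
\[
\ll B^2\sum_{\chi\in\X}\frac{|T_\chi|+L}{q_\chi}\ll B^2\big(xL^{-A-1}+L^2\big)\ll\frac{B^3}{mL^{A+1}},
\]
where the last step uses $x>z$. Summing over $m\leq B$ completes the proof.
\end{proof}

\section{Counting the soluble conics}\label{sec:conics}

We compute the averages of the local conditions in \S\ref{ss:local}, substitute them into $N(B)$ in \S\ref{ss:compare}, and evaluate the resulting sum in \S\ref{ss:mainterm}. Sums over $\bt$ run through the triples of positive integers $t_0,t_1,t_2\leq B$.

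\subsection{The local conditions and their averages}\label{ss:local}

For $\bt\in(\Z_p\setminus\{0\})^3$, let $f_p(\bt)=0$ if $p$ divides every $t_i$, and otherwise let
\[
f_p(\bt)=\frac{1+(t_0t_2,t_1t_2)_p}{2}.
\]
A conic counted by $N(B)$ has a real point, so its coefficients do not all have the same sign. Permuting and negating the coefficients shows that the six possible sign patterns contribute equally. Taking the pattern $(+,+,-)$ and applying the Hasse principle, we get
\begin{equation}\label{eq:hasse}
N(B)=6\sum_{\bt}\prod_pf_p(\bt).
\end{equation}
We average first over $t_0$ and then over $t_1$, defining
\[
g_p(\bt)=\int f_p(ut_0,t_1,t_2)\du,\qquad \rho_p(\bt)=\int g_p(t_0,ut_1,t_2)\du.
\]

\begin{lemma}\label{lem:local}
Let $\theta_2=3/4$, and let $\theta_p=1$ for odd $p$.
\begin{enumerate}
\item If $p\nmid2t_1t_2$, then $f_p(\bt)=\frac12\big(1+(\frac{t_1t_2}{p})^{v_p(t_0)}\big)$.
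\item If $p\nmid2t_0t_2$, then $g_p(\bt)$ equals $1$ for even $v_p(t_1)$ and $1/2$ for odd $v_p(t_1)$.
\item If $p$ divides every $t_i$, then $\rho_p(\bt)=0$. Otherwise $\rho_p(\bt)$ equals $\theta_p$ if every $v_p(t_i)$ is even, and $1/2$ if some $v_p(t_i)$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \eqref{eq:hilbert}. Part (2) follows on averaging $(ut_0t_2,t_1t_2)_p=(\frac{ut_0t_2}{p})^{v_p(t_1)}$ over $u$.

For (3), we may assume that some $t_i$ is a unit. Then $\rho_p(\bt)$ is the probability that $(u_0t_0t_2,u_1t_1t_2)_p=1$ for independent random units $u_0,u_1$. If some $v_p(t_i)$ is odd, then one of $t_0t_2$ and $t_1t_2$ has odd valuation, say the latter. By \eqref{eq:hilbert}, the character $u_0\mapsto(u_0,u_1t_1t_2)_p$ is non-trivial on $\Z_p^\times$, so the probability is $1/2$. If every $v_p(t_i)$ is even, removing squares leaves the symbol of two independent random units. This is always $1$ for odd $p$, and it is $-1$ with probability $1/4$ for $p=2$.
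\end{proof}

\subsection{Removing the Hilbert symbols}\label{ss:compare}

Put $\rho(\bt)=\prod_p\rho_p(\bt)$.

\begin{proposition}\label{prop:compare}
We have $N(B)=12\sum_{\bt}\rho(\bt)+O(B^3L^{-A})$.
\end{proposition}

\begin{proof}
For functions $F,G$ of $\bt$, write $F\approx G$ if $\sum_\bt(F-G)=O(B^3L^{-A})$. Let $\ell_0=P(t_0)$ and $\ell_1=P(t_1)$. By \eqref{eq:hasse} it suffices to prove that
\[
\prod_pf_p
\overset{\mathrm{(a)}}\approx\prod_{p\neq\ell_0}f_p
\overset{\mathrm{(b)}}\approx\prod_{p\neq\ell_0}g_p
\overset{\mathrm{(c)}}\approx\frac12\prod_{p\neq\ell_0,\ell_1}g_p
\overset{\mathrm{(d)}}\approx\frac12\prod_{p\neq\ell_0,\ell_1}\rho_p
\overset{\mathrm{(e)}}\approx2\prod_p\rho_p.
\]

By Lemma~\ref{lem:typical}, for all but $O(B^3L^{-A})$ triples $\bt$ the numbers $\ell_0,\ell_1$ are odd primes whose squares do not divide $t_0t_1t_2$; in particular they are distinct. All six functions are bounded, so (a), (c) and (e) follow once we show that they are equalities for such $\bt$. For (a), suppose that $f_p(\bt)=1$ for all $p\neq\ell_0$. Then the symbol $(t_0t_2,t_1t_2)_v$ is $1$ at these primes and at the real place, hence also at $\ell_0$ by the product formula. Since $\ell_0\nmid t_1$, this gives $f_{\ell_0}(\bt)=1$. For (c) and (e), Lemma~\ref{lem:local} gives $g_{\ell_1}(\bt)=\rho_{\ell_0}(\bt)=\rho_{\ell_1}(\bt)=1/2$.

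The other two steps are cases of Proposition~\ref{prop:average}. For (b), take $(t,a,b)=(t_0,t_1,t_2)$ and $\phi_p(t)=f_p(t,t_1,t_2)$. For (d), take $(t,a,b)=(t_1,t_0,t_2)$, with $\phi_p(t)=g_p(t_0,t,t_2)$ for $p\neq\ell_0$ and $\phi_p=1$ for $p=\ell_0$. This is allowed because $\ell_0$ depends only on $a$. In both cases property (i) is clear, and property (ii) follows from part (1), respectively part (2), of Lemma~\ref{lem:local}.
\end{proof}

\subsection{The main term}\label{ss:mainterm}

\begin{lemma}\label{lem:mainterm}
We have
\[
\sum_{\bt}\rho(\bt)=\frac{B^3}{(\pi L)^{3/2}}\bigg(\prod_pc_p+O\Big(\frac1L\Big)\bigg).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, $\rho_p(\bt)$ depends only on the valuations $v_p(t_i)$. Consider the power series in $X_0,X_1,X_2$ given by
\[
R_p=\sum_{\bv\in\Z_{\geq0}^3}\rho_p(p^{v_0},p^{v_1},p^{v_2})\mathbf X^{\bv},\qquad
H_p=R_p\prod_{i=0}^2(1-X_i)^{1/2}=\sum_{\bv\in\Z_{\geq0}^3}h_p(\bv)\mathbf X^{\bv}.
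\]
The absolute values of the coefficients of $(1-X)^{1/2}$ sum to $2$, so $|h_p(\bv)|\leq8$. For odd $p$ the series $R_p$ begins $1+\frac12(X_0+X_1+X_2)$, so $H_p$ has constant term $1$ and no linear terms. Hence the function $h(\bm)=\prod_ph_p(v_p(m_0),v_p(m_1),v_p(m_2))$ on $\N^3$ satisfies
\begin{equation}\label{eq:converge}
\sum_{\bm\in\N^3}\frac{|h(\bm)|}{(m_0m_1m_2)^{2/3}}=\prod_p\big(1+O(p^{-4/3})\big)<\infty.
\end{equation}
Comparing coefficients in $R_p=H_p\prod_i(1-X_i)^{-1/2}$ at each prime shows that $\rho$ is the Dirichlet convolution of $h$ with $d_{1/2}(n_0)d_{1/2}(n_1)d_{1/2}(n_2)$. Therefore
\[
\sum_{\bt}\rho(\bt)=\sum_{\bm\in\N^3}h(\bm)\prod_{i=0}^2S(B/m_i).
\]
For every $m\geq1$ we have
\[
S(B/m)=\frac{B}{m\sqrt{\pi L}}\left(1+O\Big(\frac{m^{1/3}}L\Big)\right).
\]
Indeed, for $m\leq\sqrt B$ this follows from \eqref{eq:selberg} and $\log(B/m)^{-1/2}=L^{-1/2}(1+O(\log m/L))$. For $m>\sqrt B$ it follows from $0\leq S(B/m)\leq B/m$ and $m^{1/3}\gg L^{3/2}$. Inserting this estimate and using \eqref{eq:converge} for the error terms, we obtain
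\[
\sum_{\bt}\rho(\bt)=\frac{B^3}{(\pi L)^{3/2}}\bigg(\sum_{\bm\in\N^3}\frac{h(\bm)}{m_0m_1m_2}+O\Big(\frac1L\Big)\bigg).
\]
The sum over $\bm$ is the absolutely convergent product $\prod_pH_p(1/p,1/p,1/p)$.

It remains to compute the factors. The triples $\bv$ with $\min_iv_i=0$ have generating function $(1-X^3)/(1-X)^3$. Replacing $X$ by $X^2$ gives the generating function of those whose entries are all even. By Lemma~\ref{lem:local}(3),
\begin{align*}
H_p(X,X,X)&=(1-X)^{3/2}\left(\frac12\cdot\frac{1-X^3}{(1-X)^3}+\Big(\theta_p-\frac12\Big)\frac{1-X^6}{(1-X^2)^3}\right)\\
&=\frac{1+X+X^2}{(1-X)^{1/2}}\left(\frac12+\Big(\theta_p-\frac12\Big)\frac{1-X+X^2}{(1+X)^2}\right).
\end{align*}
At $X=1/p$ the last bracket equals $(p^2+p/2+1)/(p+1)^2$ for odd $p$, and $7/12$ for $p=2$. Since $\frac74\cdot\frac7{12}=\frac{49}{48}$, we get $H_p(1/p,1/p,1/p)=c_p$ for every $p$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
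Apply Proposition~\ref{prop:compare} with $A=5/2$, insert Lemma~\ref{lem:mainterm}, and note that $12=2c_\infty$. \qed

\end{document}
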